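\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\infty}
\newcommand\1{{\ensuremath{\mathds 1}}}
\renewcommand\phi{\varphi}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand\pscal[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\tr}{{\rm Tr}\,}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}

\title[The Dirac-Fock Scott correction by duality]{A short proof of the Scott correction in Dirac-Fock theory}
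\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fournais, Lewin and Triay on the Scott correction in reduced Dirac-Fock theory. A duality formula and a two-sided bound on Dirac eigenvalues reduce it directly to the non-relativistic case, for every coupling constant $\kappa<1$.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Schr\"odinger equation of a heavy atom cannot be solved, but its lowest eigenvalue has a simple expansion. For a neutral non-relativistic atom of nuclear charge $Z$ it reads
\begin{equation}
E_{\rm NR}(Z)=e_{\rm TF}\,Z^{\frac73}+\frac{Z^2}{2}+o(Z^2),
\label{eq:NR}
\end{equation}
where
\begin{multline*}
e_{\rm TF}=\min_{\substack{\rho\geq0\\ \int\rho=1}}\bigg\{\frac3{10}(3\pi^2)^{\frac23}\int_{\R^3}\rho^{\frac53}-\int_{\R^3}\frac{\rho(x)}{|x|}\,dx\\
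+\frac12\iint_{\R^3\times\R^3}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\bigg\}<0.
\end{multline*}
The first term is the Thomas-Fermi energy, justified by Lieb and Simon~\cite{LieSim-77}. The second was predicted by Scott~\cite{Scott-52} and established by Hughes~\cite{Hughes-90} and Siedentop-Weikard~\cite{SieWei-87,SieWei-89}.

The Scott term comes from the innermost electrons, and Schwinger~\cite{Schwinger-80} argued that relativity changes its value. Relativistic Scott corrections were proved for the Chandrasekhar operator~\cite{FraSieWar-08,SolSorSpi-10}, for the Brown-Ravenhall operator~\cite{FraSieWar-09}, and by Handrek and Siedentop~\cite{HanSie-15} in the Furry picture, where the electrons are confined to the positive spectral subspace of the Dirac-Coulomb operator.

In Dirac-Fock theory the electrons are confined instead to the positive spectral subspace of their own mean-field operator. This constraint is nonlinear. Fournais, Lewin and Triay~\cite{FouLewTri-20} found the Scott correction of this model, without exchange term, when the coupling constant $\kappa$ is below a critical charge $\nu_0\leq1$. Their proof has four ingredients: a uniform gap estimate for Dirac operators with an arbitrary repulsive charge; Schatten class bounds on differences of spectral projections, including a delicate Hilbert-Schmidt bound; S\'er\'e's retraction onto the constraint~\cite{Sere-22}; and the analysis of the Furry picture in~\cite{HanSie-15}, which in turn rests on~\cite{FraSieWar-09}. Building on these tools, Meng and Siedentop~\cite{MenSie-24} reached all $\kappa<1$ for a variant of the model with rotation-invariant states and a Fermi-Amaldi factor. A recent preprint of Ammari and Qiu~\cite{AmmQiu-26} implies that $\nu_0=1$.

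In this paper we prove the theorem of~\cite{FouLewTri-20} for all $\kappa<1$, without these four ingredients and without any information on $\nu_0$. The only asymptotic results we import are non-relativistic. The proof has two steps.

First we show that, for large atoms, the Dirac-Fock energy is \emph{exactly} the supremum, over radial densities $\rho$, of a sum of Dirac eigenvalues minus the Coulomb energy of $\rho$. The nonlinear constraint is absent from this formula. One inequality comes from completing a square, the other from Schauder's theorem. The formula is a relative of Mittleman's max-min principle~\cite{Mittleman-81}, whose validity in various models is studied in~\cite{BarEstSer-05,Meng-23,MenSie-24}.

The non-relativistic energy obeys the same formula with Schr\"odinger eigenvalues, so it remains to compare two linear problems. We show that at total angular momentum $j$ each Dirac eigenvalue lies between two Schr\"odinger eigenvalues, whose potentials differ by a factor $1+O(j^{-2})$. The plan of comparing with the non-relativistic atom, with an error $O(j^{-2})$ in each channel, is due to Frank, Siedentop and Warzel~\cite{FraSieWar-08,FraSieWar-09}. Here that error is read off from the $2\times2$ block form of the Birman-Schwinger operator.

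Section~\ref{sec:main} introduces the model and states the results. The duality formula is proved in Section~\ref{sec:duality} and the eigenvalue bound in Section~\ref{sec:eigenvalues}. The two are combined in Section~\ref{sec:Scott}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main result}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Screened Dirac-Coulomb operators}

We use units with $\hbar=m=c=1$ and denote by $\alpha$ the fine structure constant. The number $\kappa=\alpha Z\in(0,1)$ is fixed throughout, and constants $C$ depend on $\kappa$ only. With $p=-i\nabla$ and $\sigma$ the vector of Pauli matrices, the free Dirac operator on $L^2(\R^3,\C^4)$ is
$$D_0=\begin{pmatrix}1&\sigma\cdot p\\ \sigma\cdot p&-1\end{pmatrix},\qquad |D_0|=\sqrt{1+p^2}.$$
We freely use the operator monotonicity of $t\mapsto t^s$ for $0<s\leq1$. For instance, Hardy's inequality $|x|^{-2}\leq4p^2$ gives $|x|^{-1}\leq2|D_0|$.

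Two classical facts about Coulomb singularities are needed; see~\cite[Sec.~1]{EstLewSer-19} for a review. The first is the identity of W\"ust~\cite{Wust-77} and Kato~\cite{Kato-83},
\begin{equation}
\norm{|x|^{-\frac12}D_0^{-1}|x|^{-\frac12}}=1.
\label{eq:WustKato}
\end{equation}
For a function $0\leq\phi\leq\kappa/|x|$ and $0\leq\lambda<1$, let
$$K_\lambda:=\sqrt\phi\,(D_0-\lambda)^{-1}\sqrt\phi,\qquad G:=\sqrt\phi\,D_0^{-1},$$
so that $\norm{K_0}\leq\kappa$. The second fact is Nenciu's theorem~\cite{Nenciu-76}: the operator $D_0-\phi$, defined on $H^1$, has exactly one self-adjoint extension with domain in $H^{1/2}$, and this extension has the bounded inverse
\begin{equation}
(D_0-\phi)^{-1}=D_0^{-1}+G^*(1-K_0)^{-1}G.
\label{eq:Nenciu}
\end{equation}
Since $G$ is compact, the spectrum of $D_0-\phi$ in $(-1,1)$ is discrete.

Let $D_\kappa$ be this extension for $\phi=\kappa/|x|$. For a bounded real function $V$ we write
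$$\boxed{H_V:=D_\kappa+V,\qquad \phi_V:=\frac\kappa{|x|}-V.}$$
We call $\cV$ the set of bounded radial functions $V$ with $0\leq V\leq\kappa/|x|$. It is contained in $L^6(\R^3)$. For $V\in\cV$, uniqueness of the extension shows that~\eqref{eq:Nenciu} applies to $H_V=D_0-\phi_V$.

\begin{lemma}[Comparison with $|D_0|$]\label{lem:compare}
For $V,V'\in\cV$ we have
\begin{equation}
|D_0|\leq C|H_V|,\qquad \norm{H_V^{-1}-H_{V'}^{-1}}\leq C\norm{V-V'}_{L^6}.
\label{eq:compare_radial}
\end{equation}
For every real $V\in L^6\cap L^\ii$ we have
\begin{equation}
|D_0|\leq C\left(|H_V|+\norm{V}_{L^6}^2\right).
\label{eq:compare_general}
\end{equation}
\end{lemma}

\begin{proof}
For the first bound we use the resolvent formula in the manner of~\cite[Sec.~3]{FouLewTri-20}. Hardy's inequality gives $H_V^2\leq9D_0^2$, hence $|D_0|^{-1}\leq3|H_V|^{-1}$. By~\eqref{eq:Nenciu} and $\phi_V\leq2|D_0|$, the operator $|D_0|^{1/2}H_V^{-1}|D_0|^{1/2}$ has norm at most $1+2/(1-\kappa)$. Thus, for $\psi$ in the domain of $H_V$,
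$$\big\||D_0|^{\frac12}\psi\big\|\leq C\big\||D_0|^{-\frac12}H_V\psi\big\|\leq C\big\||H_V|^{\frac12}\psi\big\|.$$
The Sobolev embedding $H^{1/2}\subset L^3$ gives $\|W\psi\|\leq C\|W\|_{L^6}\||D_0|^{1/2}\psi\|$ for any function $W$. The second bound in~\eqref{eq:compare_radial} then follows from the resolvent identity. Using the first bound with $V=0$, we also get, for any $V\in L^6\cap L^\ii$,
$$\|V\psi\|\leq C\norm{V}_{L^6}\|D_\kappa\psi\|^{\frac12}\|\psi\|^{\frac12}\leq\frac12\|D_\kappa\psi\|+C\norm{V}_{L^6}^2\|\psi\|.$$
Hence $\|D_\kappa\psi\|\leq2\|H_V\psi\|+C\|V\|_{L^6}^2\|\psi\|$, so that $D_\kappa^2\leq C(|H_V|+\|V\|_{L^6}^2)^2$. Taking square roots proves~\eqref{eq:compare_general}.
\end{proof}

Inequality~\eqref{eq:compare_general} does not require $H_V$ to be invertible. This is why no critical charge appears below.

\subsection{A maximization principle in Dirac-Fock theory}

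A \emph{state} is an operator $0\leq\gamma\leq1$ on $L^2(\R^3,\C^4)$ with $\tr|D_0|\gamma<\ii$. Traces against unbounded operators are understood in the sense of quadratic forms. We write $\rho_\gamma(x)=\tr_{\C^4}\gamma(x,x)$ for the density, and
$$D(f,g):=\iint_{\R^3\times\R^3}\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\qquad V_f:=\alpha f\ast\frac1{|x|},\qquad V_\gamma:=V_{\rho_\gamma}.$$
Hardy's inequality and Daubechies' inequality~\cite{Daubechies-83} give, respectively,
\begin{equation}
\norm{V_\gamma}_{L^\ii}\leq2\alpha\,\tr|D_0|\gamma,\qquad \int_{\R^3}\rho_\gamma^{4/3}\leq C\,\tr|D_0|\gamma.
\label{eq:Daubechies}
\end{equation}
We will also use
\begin{equation}
\norm{V_f}_{L^6}^2\leq C\alpha^2D(f,f),\qquad D(\rho_\gamma,\rho_\gamma)\leq C(\tr\gamma)^{\frac23}\,\tr|D_0|\gamma.
\label{eq:Coulomb}
\end{equation}
The first of these is Sobolev's inequality and holds for all real $f\in L^{6/5}$. The second follows from~\eqref{eq:Daubechies} and $D(\rho,\rho)\leq C\|\rho\|_{L^{6/5}}^2\leq C\|\rho\|_{L^1}^{2/3}\|\rho\|_{L^{4/3}}^{4/3}$.

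The reduced Dirac-Fock functional is
$$\cE(\gamma):=\tr(D_\kappa-1)\gamma+\frac\alpha2D(\rho_\gamma,\rho_\gamma).$$
A state is \emph{admissible} when $\tr\gamma\leq N$ and $\gamma\leq\1(H_{V_\gamma}\geq0)$. No symmetry is imposed. As in~\cite{EstSer-01,FouLewTri-20,Sere-22}, the ground state energy is
$$\boxed{E^{\rm DF}(\kappa,\alpha,N):=\inf_{\gamma\ \text{admissible}}\cE(\gamma).}$$
For any real $\rho\in L^{6/5}$ with $V_\rho$ bounded, completing the square gives
\begin{equation}
\cE(\gamma)=\tr(H_{V_\rho}-1)\gamma-\frac\alpha2D(\rho,\rho)+\frac\alpha2D(\rho_\gamma-\rho,\rho_\gamma-\rho).
\label{eq:square}
\end{equation}
The next lemma follows the coercivity argument of~\cite[Sec.~2.2]{FouLewTri-20}, with~\eqref{eq:compare_general} in place of their gap estimate.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $\alpha N\leq1$ with $N$ large enough, depending on $\kappa$. Every admissible $\gamma$ with $\cE(\gamma)\leq0$ satisfies
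$$\tr|H_{V_\gamma}|\gamma\leq CN,\qquad \norm{V_\gamma}_{L^6}\leq CN^{-\frac16}.$$
\end{lemma}

\begin{proof}
Let $T=\tr|D_0|\gamma$. The constraint, \eqref{eq:square} with $\rho=\rho_\gamma$, and~\eqref{eq:Coulomb} give
$$\tr|H_{V_\gamma}|\gamma=\cE(\gamma)+\tr\gamma+\frac\alpha2D(\rho_\gamma,\rho_\gamma)\leq N+CN^{-\frac13}T$$
and $\|V_\gamma\|_{L^6}^2\leq CN^{-4/3}T$. By~\eqref{eq:compare_general} we find $T\leq CN+CN^{-1/3}T$. Hence $T\leq CN$ for large $N$, and both bounds follow.
\end{proof}

For $V\in\cV$, the binding energies of $H_V$ are the non-zero eigenvalues of the compact operator
$$A_V:=(1-H_V)\,\1(0<H_V<1).$$
Let $\Sigma^{\rm D}_N(V)$ be the sum of the $N$ largest eigenvalues of $A_V$, counted with multiplicity. Let $\cR$ be the set of non-negative $\rho\in L^{6/5}$ with $V_\rho\in\cV$. For radial densities, Newton's theorem reads
\begin{equation}
V_\rho(x)=\alpha\int_{\R^3}\frac{\rho(y)}{\max(|x|,|y|)}\,dy.
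\label{eq:Newton}
\end{equation}
Thus $\rho_\gamma\in\cR$ whenever $\rho_\gamma$ is radial and $\alpha\,\tr\gamma\leq\kappa$. On $\cR$ we define
$$\boxed{\cF_N^{\rm D}(\rho):=-\Sigma^{\rm D}_N(V_\rho)-\frac\alpha2D(\rho,\rho).}$$

\begin{theorem}[Duality formula]\label{thm:duality}
There is an $N_0=N_0(\kappa)$ such that, for $N\geq N_0$ and $\alpha N\leq1$,
\begin{equation}
E^{\rm DF}(\kappa,\alpha,N)\geq\sup_{\rho\in\cR}\cF_N^{\rm D}(\rho).
\label{eq:duality}
\end{equation}
If moreover $\alpha N\leq\kappa$, then equality holds, and the supremum may be restricted to those $\rho\in\cR$ with $\|V_\rho\|_{L^6}\leq CN^{-1/6}$.
\end{theorem}

\subsection{The Scott correction}

Let $\Sigma_N^{\rm S}(V)$ be the sum of the $N$ largest eigenvalues of the negative part $(p^2/2-\phi_V)_-\geq0$, acting on $L^2(\R^3,\C^2)$. The hydrogen spectrum gives $\Sigma^{\rm S}_N(V)\leq\Sigma^{\rm S}_N(0)\leq CN^{1/3}$ for $V\in\cV$. The Scott constant of~\cite{HanSie-15,FouLewTri-20} is
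$$c_{\rm Scott}(\kappa):=\frac{\kappa^2}2+\delta(\kappa),$$
where
\begin{align*}
\delta(\kappa)&:=\sum_{n\geq1}\left\{\lambda_n(D_\kappa-1)-\lambda_n\left(\frac{p^2}2-\frac\kappa{|x|}\right)\right\}\\
&\phantom{:}=\lim_{N\to\ii}\left(\Sigma_N^{\rm S}(0)-\Sigma_N^{\rm D}(0)\right)
\end{align*}
and $\lambda_n$ denotes the $n$-th bound state energy, counted with multiplicity. The existence of this limit is also a by-product of Section~\ref{sec:eigenvalues}.

\begin{theorem}[Scott correction in Dirac-Fock theory]\label{thm:Scott}
Let $0<\kappa<1$. As $N\to\ii$ with $\alpha N=\kappa$, we have
\begin{equation}
E^{\rm DF}(\kappa,\alpha,N)-e_{\rm TF}\,\alpha^2N^{\frac73}-c_{\rm Scott}(\kappa)\longrightarrow0.
\label{eq:Scott}
\end{equation}
More generally, along a sequence with $N\to\ii$ and $\alpha N\to\kappa$, the limit~\eqref{eq:Scott} holds if and only if $N^{1/3}(\alpha N-\kappa)\to0$.
\end{theorem}

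\begin{remark}[On the limit $\alpha N\to\kappa$]
The theorem of~\cite{FouLewTri-20} concerns neutral atoms, but its limit is written $\alpha N\to\kappa$ with no rate. A rate has to be understood, because the leading term is of order $N^{1/3}$. Theorem~\ref{thm:Scott} covers every such sequence along which the formula is true. We do not track the speed of convergence in~\eqref{eq:Scott}.
\end{remark}

\begin{remark}[Positive ions]
The comparison~\eqref{eq:DF_vs_rHF} below holds for all $\alpha N\leq\kappa$. It therefore carries Bach's non-relativistic expansion for ions~\cite{Bach-89} over to Dirac-Fock theory when $\alpha N=\nu<\kappa$ is fixed. This extension was conjectured in~\cite[Sec.~2.3]{FouLewTri-20}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:duality}}\label{sec:duality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

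\subsection{Lower bound}

An admissible state can gain energy by overlapping with the negative spectral subspace of $H_{V_\rho}$. We show that it pays more than this gain in the last term of~\eqref{eq:square}. An error of this kind is absorbed into the Coulomb energy in~\cite[Sec.~5.1]{FouLewTri-20} as well, for $\rho=0$. Keeping $\rho$ free is what removes the need to estimate the densities of projected states.

\begin{proposition}[Energy in the negative subspace]\label{prop:sea}
Let $\gamma$ be as in Lemma~\ref{lem:apriori} and let $\rho\in\cR$. With $H=H_{V_\rho}$ and $P=\1(H<0)$, we have
$$\tr|H|P\gamma\leq CN^{-\frac14}\,\alpha D(\rho_\gamma-\rho,\rho_\gamma-\rho).$$
\end{proposition}

\begin{proof}
Let $H'=H_{V_\gamma}$ and $W=H'-H=V_{\rho_\gamma-\rho}$, a bounded function. Write $\gamma=\sum_i|\psi_i\rangle\langle\psi_i|$ with $\psi_i$ in the range of $\1(H'\geq0)$, and set
$$\psi_i(t)=e^{-t|H'|}\psi_i,\qquad \gamma_t=e^{-t|H'|}\gamma\, e^{-t|H'|}.$$
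Then $0\leq\gamma_t\leq1$. By~\eqref{eq:Daubechies}, \eqref{eq:compare_general} and Lemma~\ref{lem:apriori},
\begin{equation}
\int_{\R^3}\rho_{\gamma_t}^{4/3}\leq C\,\tr(|H'|+1)\gamma_t\leq C\,\tr(|H'|+1)\gamma\leq CN.
\label{eq:rho_t}
\end{equation}
Since $P|H|=-PH$ and $|H'|\psi_i(t)=H'\psi_i(t)$, the derivative of $Pe^{-t|H|}\psi_i(t)$ at $t>0$ is $-Pe^{-t|H|}W\psi_i(t)$. We have $|H|\geq1/C$ by~\eqref{eq:compare_radial}, so integration gives Heinz's formula~\cite{Heinz-51}
$$P\psi_i=\int_0^\ii Pe^{-t|H|}\,W\psi_i(t)\,dt.$$
The norm of $|H|^{5/8}e^{-t|H|}$ is at most $Ct^{-5/8}e^{-t/C}$, which is integrable. The triangle inequality in $\ell^2(L^2)$ therefore yields
$$\tr|H|P\gamma=\sum_i\big\||H|^{\frac12}P\psi_i\big\|^2\leq C\sup_{t>0}\sum_i\big\||H|^{-\frac18}W\psi_i(t)\big\|^2.$$
We now use $|H|^{-1/4}\leq C|D_0|^{-1/4}$ and the Sobolev embedding $L^{24/13}\subset H^{-1/8}$. Minkowski's inequality (as $24/13<2$) and H\"older's inequality (as $13/24=1/6+3/8$) then bound the last sum by
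$$C\sum_i\norm{W\psi_i(t)}_{L^{24/13}}^2\leq C\norm{W\sqrt{\rho_{\gamma_t}}}_{L^{24/13}}^2\leq C\norm{W}_{L^6}^2\norm{\rho_{\gamma_t}}_{L^{4/3}}.$$
By~\eqref{eq:Coulomb} and~\eqref{eq:rho_t} this is at most $C\alpha^2N^{3/4}D(\rho_\gamma-\rho,\rho_\gamma-\rho)$. The claim follows since $\alpha N\leq1$.
\end{proof}

Let $\rho\in\cR$ and let $\gamma$ be admissible. To prove $\cE(\gamma)\geq\cF_N^{\rm D}(\rho)$ we may assume $\cE(\gamma)\leq0$, because $\cF^{\rm D}_N\leq0$. By the spectral theorem and $|H|\geq1/C$,
$$H-1\geq-A_{V_\rho}-C|H|P.$$
Also $\tr A_{V_\rho}\gamma\leq\Sigma_N^{\rm D}(V_\rho)$, since $0\leq\gamma\leq1$ and $\tr\gamma\leq N$. Hence~\eqref{eq:square} and Proposition~\ref{prop:sea} give
$$\cE(\gamma)\geq\cF_N^{\rm D}(\rho)+\left(\frac12-CN^{-\frac14}\right)\alpha D(\rho_\gamma-\rho,\rho_\gamma-\rho).$$
This proves~\eqref{eq:duality} for large $N$.

\subsection{Upper bound}

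We construct a state which is a function of its own mean-field operator, so that the constraint holds automatically. Schauder's theorem was applied to radial Hartree equations by Wolkowisky~\cite{Wolkowisky-72}. For a contraction argument in Dirac-Fock theory, see~\cite{HubSie-07}.

\begin{proposition}[A self-consistent state]\label{prop:fixed_point}
Let $\alpha N\leq\kappa$ and $0<\eps<1$. There is an admissible $\gamma$ with $\rho_\gamma\in\cR$, $\|V_\gamma\|_{L^6}\leq CN^{-1/6}$ and
$$\cE(\gamma)\leq\cF_N^{\rm D}(\rho_\gamma)+\eps N.$$
\end{proposition}

\begin{proof}
We first fill the levels of a given potential, and then look for a fixed point.

\subsubsection*{$\bullet$ Filling the levels}
For $V\in\cV$ and $\mu\in[\eps,1]$, let
$$\gamma_{V,\mu}:=\min\left\{1,\eps^{-1}(A_V-\mu)_+\right\}.$$
The compact operator $A_V$ is a continuous function of $H_V^{-1}$. By~\eqref{eq:compare_radial} it depends continuously on $V\in\cV\subset L^6$ in operator norm. Thus $\gamma_{V,\mu}$ is norm continuous in $(V,\mu)$ with locally bounded rank, hence continuous in trace norm. It is non-increasing in $\mu$ and vanishes at $\mu=1$. We can therefore choose $\mu$ such that
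\begin{equation}
\tr\gamma_{V,\mu}\leq N,\qquad(\mu-\eps)(N-\tr\gamma_{V,\mu})=0.
\label{eq:mu}
\end{equation}
Two solutions $\mu<\mu'$ give the same operator, since $\gamma_{V,\mu}\geq\gamma_{V,\mu'}$ and $\tr\gamma_{V,\mu'}=N$. Call this operator $\gamma(V)$. Condition~\eqref{eq:mu} is closed in $(V,\mu)$ and $[\eps,1]$ is compact, so $V\mapsto\gamma(V)$ is continuous in trace norm.

For $\gamma=\gamma(V)$ we have $(A_V-\mu)_+(1-\gamma)\leq\eps\gamma$. Together with $\Sigma_N^{\rm D}(V)\leq\mu N+\tr(A_V-\mu)_+$ and~\eqref{eq:mu}, this gives
\begin{equation}
\Sigma_N^{\rm D}(V)-\tr A_V\gamma\leq\mu(N-\tr\gamma)+\tr(A_V-\mu)_+(1-\gamma)\leq\eps N.
\label{eq:filling}
\end{equation}
Since $\gamma(V)\leq\1(0<H_V<1)$, we also obtain from~\eqref{eq:compare_radial} that
\begin{equation}
\tr|D_0|\gamma(V)\leq C_0N,
\label{eq:kinetic}
\end{equation}
with $C_0$ depending only on $\kappa$.

\subsubsection*{$\bullet$ The fixed point}
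Let $\cK\subset\cV$ be the set of radial non-increasing functions with $0\leq V\leq\min(2C_0,\kappa/|x|)$. It is convex. It is compact in $L^6$, by Helly's selection theorem and dominated convergence. The operator $\gamma(V)$ commutes with rotations, so its density is radial. By~\eqref{eq:Newton}, \eqref{eq:Daubechies} and~\eqref{eq:kinetic}, the map $V\mapsto V_{\gamma(V)}$ sends $\cK$ into itself. This map is continuous: the density depends continuously on $V$ in $L^1$, so the potentials converge pointwise by~\eqref{eq:Newton}, and then in $L^6$ by dominated convergence.

Schauder's theorem provides $V\in\cK$ such that $\gamma=\gamma(V)$ satisfies $V_\gamma=V$. This state is admissible, and the $L^6$ bound follows from~\eqref{eq:Coulomb} and~\eqref{eq:kinetic}. Finally, \eqref{eq:square} with $\rho=\rho_\gamma$ reads $\cE(\gamma)=-\tr A_V\gamma-\frac\alpha2D(\rho_\gamma,\rho_\gamma)$, and we conclude by~\eqref{eq:filling}.
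\end{proof}

Letting $\eps\to0$ completes the proof of Theorem~\ref{thm:duality}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound on differences of eigenvalues}\label{sec:eigenvalues}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $j=\frac12,\frac32,\dots$, let $\gh_j\subset L^2(\R^3,\C^2)$ be the subspace of total angular momentum $j$; see~\cite[Sec.~4.6]{Thaller}. It reduces $\sigma\cdot p$ and all radial potentials. It contains the orbital momenta $\ell=j\pm\frac12$, each with multiplicity $2j+1$. Hardy's inequality at orbital momentum $\ell$ is $p^2\geq(\ell+\frac12)^2|x|^{-2}$, so
\begin{equation}
\frac1{|x|}\leq\frac{|p|}{j}\qquad\text{on }\gh_j.
\label{eq:Hardy_j}
\end{equation}
For $V\in\cV$ and $t\geq0$, let $d_{j,n}(V)$ be the $n$-th largest eigenvalue of $A_V$ on $\gh_j\oplus\gh_j$, and $s_{j,n}(V,t)$ that of $(p^2/2-t\phi_V)_-$ on $\gh_j$. Eigenvalues are counted with multiplicity, and finite lists are completed by zeros. Note that $s_{j,n}(V,t)$ is non-decreasing in $t$ and at most $s_{j,n}(0,t)$.

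\begin{proposition}[Dirac levels between Schr\"odinger levels]\label{prop:sandwich}
Let $\tau_j:=1-\kappa^2\min(1,j^{-2})$. For all $V\in\cV$ and all $j,n$,
\begin{equation}
\boxed{s_{j,n}(V,\tau_j)\leq d_{j,n}(V)\leq s_{j,n}(V,1/\tau_j).}
\label{eq:sandwich}
\end{equation}
\end{proposition}

\begin{proof}
We write $\phi=\phi_V$ and restrict all operators to angular momentum $j$. Let $n_+(A)$ be the maximal dimension of a subspace on which the quadratic form of $A$ is positive definite. Fix $0<e<1$ and let $\lambda=1-e$.

\subsubsection*{$\bullet$ The Birman-Schwinger principle}
With $S=\sqrt\phi\,(p^2/2+e)^{-1}\sqrt\phi$, we have
\begin{equation}
\begin{aligned}
\#\{n:s_{j,n}(V,t)>e\}&=n_+(tS-1),\\
\#\{n:d_{j,n}(V)>e\}&=n_+(K_\lambda-1).
\end{aligned}
\label{eq:BS}
\end{equation}
The first line is the usual Birman-Schwinger principle. The second is its Dirac version (compare~\cite{Klaus-80}), which follows from~\eqref{eq:Nenciu}. Indeed, $Q=1-K_0$ and $R=\lambda^{-1}-D_0^{-1}$ are positive with bounded inverses. With $L=Q^{-1/2}GR^{-1/2}$, the number of eigenvalues of $H_V$ in $(0,\lambda)$ is
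$$n_+(H_V^{-1}-\lambda^{-1})=n_+(L^*L-1)=n_+(LL^*-1)=n_+(GR^{-1}G^*-Q).$$
The last operator is $K_\lambda-1$, because $D_0^{-1}R^{-1}D_0^{-1}+D_0^{-1}=(D_0-\lambda)^{-1}$.

\subsubsection*{$\bullet$ The blocks of $K_\lambda$}
Let $\omega^2=1-\lambda^2=e(2-e)$ with $\omega>0$. From $(D_0-\lambda)^{-1}=(D_0+\lambda)/(p^2+\omega^2)$ we obtain
$$K_\lambda=\begin{pmatrix}X&B\\ B&-Y\end{pmatrix},\qquad X=\sqrt\phi\,\frac{2-e}{p^2+\omega^2}\sqrt\phi,\qquad B=\sqrt\phi\,\frac{\sigma\cdot p}{p^2+\omega^2}\sqrt\phi,$$
with $Y\geq0$. Comparing the Fourier multipliers gives
$$(1-e/2)\,S\leq X\leq S.$$
By~\eqref{eq:Hardy_j} we have $\|B\|\leq\|\sqrt\phi\,|p|^{-1/2}\|^2\leq\kappa/j$. Moreover, $\sigma\cdot p/(p^2+\omega^2)$ is the off-diagonal block of the inverse of the free Dirac operator with mass $\omega$. Identity~\eqref{eq:WustKato} holds for every positive mass by scaling, so $\|B\|\leq\kappa$ as well. Altogether, $\|B\|^2\leq1-\tau_j$.

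\subsubsection*{$\bullet$ Conclusion}
For $\Psi=(u,v)$ we now have
$$\pscal{\Psi,(K_\lambda-1)\Psi}\leq\pscal{u,(S-1)u}+2\|B\|\|u\|\|v\|-\|v\|^2\leq\pscal{u,(S-\tau_j)u}.$$
On a subspace where the left side is positive definite, the map $\Psi\mapsto u$ is thus injective, and $S-\tau_j$ is positive definite on its image. Hence $n_+(K_\lambda-1)\leq n_+(S/\tau_j-1)$ for every $e$. By~\eqref{eq:BS} this is the upper bound in~\eqref{eq:sandwich}.

For the lower bound, suppose that $0<e<s_{j,n}(V,\tau_j)$. Then $e<s_{j,1}(0,1)=2\kappa^2/(2j+1)^2$, so $e<1$ and $1-e/2\geq\tau_j$. Taking $v=0$ gives
$$n_+(K_\lambda-1)\geq n_+(X-1)\geq n_+(\tau_jS-1)\geq n,$$
that is, $d_{j,n}(V)>e$.
\end{proof}

\begin{corollary}[Weak screening does not change the relativistic shift]\label{cor:shift}
If $V_N\in\cV$ and $\|V_N\|_{L^6}\to0$ as $N\to\ii$, then
$$\Sigma_N^{\rm S}(V_N)-\Sigma_N^{\rm D}(V_N)\longrightarrow\delta(\kappa).$$
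\end{corollary}

\begin{proof}
Let $\delta_{j,n}(V)=s_{j,n}(V,1)-d_{j,n}(V)$ and $t_0=1/(1-\kappa^2)$. The function $F_j(t)=\sum_ns_{j,n}(V,t)$ is convex, as the supremum of the affine functions $\tr(t\phi_V-p^2/2)\gamma$ over $0\leq\gamma\leq1$ on $\gh_j$. The hydrogen spectrum gives
$$0\leq F_j(t)\leq\sum_ns_{j,n}(0,t)\leq2(2j+1)\sum_{k\geq j+\frac12}\frac{t^2\kappa^2}{2k^2}\leq4t^2.$$
Hence $F_j$ is Lipschitz on $[0,t_0]$, uniformly in $j$ and $V$. Proposition~\ref{prop:sandwich} then yields
$$|\delta_{j,n}(V)|\leq s_{j,n}(0,t_0),\qquad\sum_n|\delta_{j,n}(V)|\leq F_j(1/\tau_j)-F_j(\tau_j)\leq\frac C{j^2}.$$
For fixed $(j,n)$ we have $d_{j,n}(V_N)\to d_{j,n}(0)$ by~\eqref{eq:compare_radial}. We also have $s_{j,n}(V_N,1)\to s_{j,n}(0,1)$, by the min-max principle and $0\leq V_N\leq C\|V_N\|_{L^6}(1+p^2)$. Dominated convergence, first in $n$ and then in $j$, gives
\begin{equation}
\sum_{j,n}|\delta_{j,n}(V_N)-\delta_{j,n}(0)|\longrightarrow0.
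\label{eq:l1}
\end{equation}

Let $I_N^{\rm D}$ and $I_N^{\rm S}$ be sets of $N$ indices $(j,n)$ carrying the $N$ largest values of $d_{j,n}(V_N)$ and of $s_{j,n}(V_N,1)$, respectively. Then
$$\sum_{I_N^{\rm D}}\delta_{j,n}(V_N)\leq\Sigma_N^{\rm S}(V_N)-\Sigma_N^{\rm D}(V_N)\leq\sum_{I_N^{\rm S}}\delta_{j,n}(V_N).$$
Every fixed index belongs to both sets for large $N$. Indeed, its two levels have positive limits, whereas all levels are bounded by the numbers $s_{j,n}(0,t_0)$, only finitely many of which exceed a given positive value. By~\eqref{eq:l1}, both outer sums therefore tend to $\sum_{j,n}\delta_{j,n}(0)$. The special case $V_N=0$ identifies this number as $\delta(\kappa)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:Scott}}\label{sec:Scott}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The non-relativistic atom}

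The reduced Hartree-Fock energy is
$$E^{\rm rHF}(\kappa,\alpha,N):=\inf_{\substack{0\leq\gamma\leq1\\ \tr\gamma\leq N}}\left\{\tr\left(\frac{p^2}2-\frac\kappa{|x|}\right)\gamma+\frac\alpha2D(\rho_\gamma,\rho_\gamma)\right\},$$
where $\gamma$ now acts on $L^2(\R^3,\C^2)$ and $\tr p^2\gamma<\ii$. By scaling, this is $\alpha^2$ times the energy in atomic units with nuclear charge $Z=\kappa/\alpha$. We use two known results. First, for $N\leq Z$ there is a minimizer; its density $\rho_N$ is unique, hence radial~\cite{Solovej-91}. Second,
\begin{equation}
E^{\rm rHF}(\alpha N,\alpha,N)=\alpha^2\left(e_{\rm TF}N^{\frac73}+\frac{N^2}2+o(N^2)\right).
\label{eq:Scott_rHF}
\end{equation}
This is the expansion~\eqref{eq:NR} of~\cite{Hughes-90,SieWei-87,SieWei-89}. Indeed, in atomic units the Schr\"odinger and reduced Hartree-Fock energies differ by $O(Z^{5/3})$, by Lieb's variational principle~\cite{Lieb-81} and the Lieb-Oxford inequality~\cite{LieOxf-81}.

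Let $\cF^{\rm S}_N(\rho):=-\Sigma_N^{\rm S}(V_\rho)-\frac\alpha2D(\rho,\rho)$ and assume $\alpha N\leq\kappa$, so that $\rho_N\in\cR$. Completing the square as in~\eqref{eq:square} shows that $E^{\rm rHF}(\kappa,\alpha,N)\geq\cF_N^{\rm S}(\rho)$ for all $\rho\in\cR$. Since the constraint is convex, a minimizer also minimizes the linearized energy $\tr(p^2/2-\kappa/|x|+V_{\rho_N})\gamma$. Thus
\begin{equation}
E^{\rm rHF}(\kappa,\alpha,N)=\max_{\rho\in\cR}\cF_N^{\rm S}(\rho)=\cF_N^{\rm S}(\rho_N).
\label{eq:duality_NR}
\end{equation}
The minimal energy is non-positive, so $\frac\alpha2D(\rho_N,\rho_N)\leq\Sigma_N^{\rm S}(0)\leq CN^{1/3}$. By~\eqref{eq:Coulomb} this gives $\|V_{\rho_N}\|_{L^6}\leq CN^{-1/3}$.

\subsection{Conclusion for neutral atoms}

Let $N\to\ii$ with $\alpha N\leq\kappa$. By Theorem~\ref{thm:duality} and~\eqref{eq:duality_NR}, the two ground state energies are the suprema of $\cF_N^{\rm D}$ and $\cF_N^{\rm S}$ over the same set $\{\rho\in\cR:\|V_\rho\|_{L^6}\leq CN^{-1/6}\}$. Corollary~\ref{cor:shift} applies to any sequence chosen from these sets, so $\cF_N^{\rm D}-\cF_N^{\rm S}\to\delta(\kappa)$ uniformly on them. Therefore
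\begin{equation}
\boxed{E^{\rm DF}(\kappa,\alpha,N)=E^{\rm rHF}(\kappa,\alpha,N)+\delta(\kappa)+o(1).}
\label{eq:DF_vs_rHF}
\end{equation}
For $\alpha N=\kappa$, inserting~\eqref{eq:Scott_rHF} proves~\eqref{eq:Scott}.

\subsection{Almost neutral atoms}

It remains to treat a general sequence with $\alpha N\to\kappa$. Let $Z'=\lfloor Z\rfloor$ and $M=\min(N,Z')$. The function $E(n):=E^{\rm rHF}(\kappa,\alpha,n)$ is convex and non-increasing in the real variable $n$. We set $I=E(M-1)-E(M)$ and claim that
\begin{equation}
\left|E^{\rm DF}(\kappa,\alpha,N)-E(Z')-\delta(\kappa)\right|\leq I\,|N-Z'|+o(1).
\label{eq:almost}
\end{equation}
For $N\leq Z'$ this follows from~\eqref{eq:DF_vs_rHF} and convexity. For $N>Z'=M$, the upper bound follows from $E^{\rm DF}(\kappa,\alpha,N)\leq E^{\rm DF}(\kappa,\alpha,M)$ and~\eqref{eq:DF_vs_rHF}. For the lower bound, \eqref{eq:duality_NR} shows that the $M$-th binding energy $\cF_{M-1}^{\rm S}(\rho_M)-\cF_M^{\rm S}(\rho_M)$ is at most $I$, and so are all later ones. By~\eqref{eq:duality} and Corollary~\ref{cor:shift},
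$$E^{\rm DF}(\kappa,\alpha,N)-\delta(\kappa)+o(1)\geq\cF_N^{\rm S}(\rho_M)\geq E(M)-I\,(N-M).$$
This proves~\eqref{eq:almost}.

The function $k\mapsto E^{\rm rHF}(k,\alpha,Z')$ is concave, non-increasing and of size $O(N^{1/3})$ on $[0,2]$. Its slope on $[0,1]$ is thus $O(N^{1/3})$. Since $|\kappa-\alpha Z'|\leq\alpha$, we deduce from~\eqref{eq:Scott_rHF} that
$$E(Z')=e_{\rm TF}\,\alpha^2Z^{\frac73}+\frac{\kappa^2}2+o(1).$$

To estimate $I$ we use the Thomas-Fermi limit for ions~\cite{LieSim-77}. For fixed $0<\theta<1$ it states that $E(\theta Z)=\alpha^2Z^{7/3}(f(\theta)+o(1))$, where $f(\theta)$ is the Thomas-Fermi energy with mass $\theta$ and unit nuclear charge. The Thomas-Fermi chemical potential vanishes at neutrality, that is, $f(\theta)=e_{\rm TF}+o(1-\theta)$ as $\theta\to1$. By convexity, $I\leq(E(\theta Z)-E(Z'))/(M-\theta Z)$ for large $N$, so
$$\limsup N^{\frac23}I\leq\kappa^2\,\frac{f(\theta)-e_{\rm TF}}{1-\theta}.$$
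Letting $\theta\to1$ gives $I=o(N^{-2/3})$.

We insert these two facts in~\eqref{eq:almost} and expand $Z^{7/3}-N^{7/3}$, which gives
\begin{multline*}
E^{\rm DF}(\kappa,\alpha,N)-e_{\rm TF}\,\alpha^2N^{\frac73}-c_{\rm Scott}(\kappa)\\
=\left(\frac73\,\kappa\,e_{\rm TF}+o(1)\right)N^{\frac13}(\kappa-\alpha N)+o(1).
\end{multline*}
Since $e_{\rm TF}\neq0$, the right side tends to zero exactly when $N^{1/3}(\kappa-\alpha N)$ does. Theorem~\ref{thm:Scott} is proved.\qed

\begin{thebibliography}{FSW09}

\bibitem[AQ26]{AmmQiu-26}
H.~Ammari and J.~Qiu, \emph{The concentration conjecture for Dirac-Coulomb operators}, arXiv:2610.28193.

\bibitem[Bac89]{Bach-89}
V.~Bach, \emph{A proof of Scott's conjecture for ions}, Rep. Math. Phys. 28 (1989), 213--248.

\bibitem[BES05]{BarEstSer-05}
J.-M. Barbaroux, M.~J. Esteban and \'E.~S\'er\'e, \emph{Some connections between Dirac-Fock and electron-positron Hartree-Fock}, Ann. Henri Poincar\'e 6 (2005), 85--102.

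\bibitem[Dau83]{Daubechies-83}
I.~Daubechies, \emph{An uncertainty principle for fermions with generalized kinetic energy}, Comm. Math. Phys. 90 (1983), 511--520.

\bibitem[ELS19]{EstLewSer-19}
M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Domains for Dirac-Coulomb min-max levels}, Rev. Mat. Iberoam. 35 (2019), 877--924.

\bibitem[ES01]{EstSer-01}
M.~J. Esteban and \'E.~S\'er\'e, \emph{Nonrelativistic limit of the Dirac-Fock equations}, Ann. Henri Poincar\'e 2 (2001), 941--961.

\bibitem[FLT20]{FouLewTri-20}
S.~Fournais, M.~Lewin and A.~Triay, \emph{The Scott correction in Dirac-Fock theory}, Comm. Math. Phys. 378 (2020), 569--600; arXiv:1911.09482.

\bibitem[FSW08]{FraSieWar-08}
R.~L. Frank, H.~Siedentop and S.~Warzel, \emph{The ground state energy of heavy atoms: relativistic lowering of the leading energy correction}, Comm. Math. Phys. 278 (2008), 549--566.

\bibitem[FSW09]{FraSieWar-09}
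R.~L. Frank, H.~Siedentop and S.~Warzel, \emph{The energy of heavy atoms according to Brown and Ravenhall: the Scott correction}, Doc. Math. 14 (2009), 463--516.

\bibitem[HS15]{HanSie-15}
M.~Handrek and H.~Siedentop, \emph{The ground state energy of heavy atoms: the leading correction}, Comm. Math. Phys. 339 (2015), 589--617.

\bibitem[Hei51]{Heinz-51}
E.~Heinz, \emph{Beitr\"age zur St\"orungstheorie der Spektralzerlegung}, Math. Ann. 123 (1951), 415--438.

\bibitem[HS07]{HubSie-07}
M.~Huber and H.~Siedentop, \emph{Solutions of the Dirac-Fock equations and the energy of the electron-positron field}, Arch. Ration. Mech. Anal. 184 (2007), 1--22.

\bibitem[Hug90]{Hughes-90}
W.~Hughes, \emph{An atomic energy lower bound that agrees with Scott's correction}, Adv. Math. 79 (1990), 213--270.

\bibitem[Kat83]{Kato-83}
T.~Kato, \emph{Holomorphic families of Dirac operators}, Math. Z. 183 (1983), 399--406.

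\bibitem[Kla80]{Klaus-80}
M.~Klaus, \emph{On the point spectrum of Dirac operators}, Helv. Phys. Acta 53 (1980), 453--462.

\bibitem[Lie81]{Lieb-81}
E.~H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. 46 (1981), 457--459.

\bibitem[LO81]{LieOxf-81}
E.~H. Lieb and S.~Oxford, \emph{Improved lower bound on the indirect Coulomb energy}, Int. J. Quantum Chem. 19 (1981), 427--439.

\bibitem[LS77]{LieSim-77}
E.~H. Lieb and B.~Simon, \emph{The Thomas-Fermi theory of atoms, molecules and solids}, Adv. Math. 23 (1977), 22--116.

\bibitem[Men23]{Meng-23}
L.~Meng, \emph{A rigorous justification of the Mittleman's approach to the Dirac-Fock model}, arXiv:2301.03431.

\bibitem[MS24]{MenSie-24}
L.~Meng and H.~Siedentop, \emph{The ground state energy of heavy atoms: leading and subleading asymptotics}, arXiv:2411.07046.

\bibitem[Mit81]{Mittleman-81}
M.~H. Mittleman, \emph{Theory of relativistic effects on atoms: configuration-space Hamiltonian}, Phys. Rev. A 24 (1981), 1167--1175.

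\bibitem[Nen76]{Nenciu-76}
G.~Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. 48 (1976), 235--247.

\bibitem[Sch80]{Schwinger-80}
J.~Schwinger, \emph{Thomas-Fermi model: the leading correction}, Phys. Rev. A 22 (1980), 1827--1832.

\bibitem[Sco52]{Scott-52}
J.~M.~C. Scott, \emph{The binding energy of the Thomas-Fermi atom}, Philos. Mag. 43 (1952), 859--867.

\bibitem[S\'er22]{Sere-22}
\'E.~S\'er\'e, \emph{A new definition of the Dirac-Fock ground state}, arXiv:2211.10196.

\bibitem[SW87]{SieWei-87}
H.~Siedentop and R.~Weikard, \emph{On the leading energy correction for the statistical model of the atom: interacting case}, Comm. Math. Phys. 112 (1987), 471--490.

\bibitem[SW89]{SieWei-89}
H.~Siedentop and R.~Weikard, \emph{On the leading correction of the Thomas-Fermi model: lower bound}, Invent. Math. 97 (1989), 159--193.

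\bibitem[Sol91]{Solovej-91}
J.~P. Solovej, \emph{Proof of the ionization conjecture in a reduced Hartree-Fock model}, Invent. Math. 104 (1991), 291--311.

\bibitem[SSS10]{SolSorSpi-10}
J.~P. Solovej, T.~{\O}. S{\o}rensen and W.~L. Spitzer, \emph{Relativistic Scott correction for atoms and molecules}, Comm. Pure Appl. Math. 63 (2010), 39--118.

\bibitem[Tha92]{Thaller}
B.~Thaller, \emph{The Dirac equation}, Springer, Berlin, 1992.

\bibitem[Wol72]{Wolkowisky-72}
J.~H. Wolkowisky, \emph{Existence of solutions of the Hartree equations for $N$ electrons. An application of the Schauder-Tychonoff theorem}, Indiana Univ. Math. J. 22 (1972), 551--568.

\bibitem[W\"us77]{Wust-77}
R.~W\"ust, \emph{Dirac operators with strongly singular potentials}, Math. Z. 152 (1977), 259--271.

\end{thebibliography}

\end{document}
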